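\documentclass{elsarticle}
\usepackage{theorem,latexsym,amsmath,amsfonts,amssymb}

\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{rema}[prop]{Remark:}
\newtheorem{leer}[prop]{}
\newenvironment{proof}{\par\noindent\textbf{Proof} }{\hfill\ensuremath{\Box}\par\medskip}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\mB{\mathbb{B}}
\def\Cat{\mathcal{C}\!at}
\def\Top{\mathcal{T}\!op}
\def\Sets{\mathcal{S}ets}
\def\Br{\mathcal{B}r}
\def\Gl{\mathcal{G}l}
\def\cl{\mathrm{cl}}
\def\Cl{\mathrm{Cl}}
\def\Free{\mathrm{Free}}
\def\Map{\mathrm{Map}}
\def\Aut{\mathrm{Aut}}
\def\Red{\mathrm{Red}}
\def\Ev{\mathrm{Ev}}
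\def\str{\mathrm{str}\,}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\we{\mathrm{we}}

\begin{document}
\title{\textbf{Coherence for Closed Braided Monoidal Categories and Double Loop Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free closed $E_2$-monoidal $\infty$-category on a braided multicategory is an ordinary category. The geometric input is an extension of the asphericity of planar configuration spaces to string diagrams whose strands may merge, split and end. We deduce that the classifying space functor, with no group completion, induces an equivalence between the homotopy categories of closed braided monoidal categories and of double loop spaces, and that the free closed braided monoidal category on one object has classifying space $\Omega^2S^2$. We also deduce that every closed $E_2$-monoidal $\infty$-category is a localization of an ordinary closed braided monoidal category whose tensor product and internal hom preserve all weak equivalences. For $3\le k<\infty$, closed $k$-fold monoidal categories do not model all $k$-fold loop spaces.
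\end{abstract}

\maketitle

\section{Introduction}

Coherent algebraic structure on a category produces loop space structure on its classifying space. In this dictionary braided monoidal categories, best known from knot theory and quantum groups, belong to double loop spaces \cite{Fied}. The dictionary is complete. Thomason showed that symmetric monoidal categories account for all infinite loop spaces \cite{Thom}. Fiedorowicz, Stelzer and Vogt showed that the $k$-fold monoidal categories of \cite{BFSV} account for all $k$-fold loop spaces, and braided monoidal categories for all double loop spaces \cite{FSV,FSV2}.

In these theorems the classifying space becomes a loop space only after group completion. We look for a structure on a category which corresponds to double loop spaces themselves. There is a classical candidate. If a braided monoidal category is \textit{closed}, i.e.\ has internal homs $[a,b]$, then the evaluations $[a,1]\otimes a\to 1$ make its classifying space grouplike. The question is whether closedness costs any homotopy types. The methods of \cite{FSV,FSV2} do not decide this, because a structure of mixed variance is not encoded by an operad. And the answer can be negative: for $3\le k<\infty$ no closed $k$-fold monoidal category models $\Omega^k(S^k\vee S^k)$ (Proposition \ref{negative}).

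We show that in the braided case nothing is lost. Let $\Cat^{\Br}_{\cl}$ be the category of closed braided monoidal categories. The classifying space functor induces an equivalence
$$
B:\Cat^{\Br}_{\cl}[\we^{-1}]\ \simeq\ \Omega^2\Top[\we^{-1}],
$$
and group completion can be carried out inside $\Cat$, by a strictification followed by the free adjunction of internal homs (Theorem \ref{loops}). In particular, the free closed braided monoidal category on one object has classifying space
$$
\Omega^2S^2
$$
(Theorem \ref{sphere}).

These are consequences of a coherence theorem, which is our main result (Theorem \ref{coherence}): \textit{the free closed $E_2$-monoidal $\infty$-category on a set, or on any braided multicategory, is an ordinary category.} So an equation between canonical maps which follows from the axioms of closed braided monoidal categories holds in every closed $E_2$-monoidal $\infty$-category, with all higher coherences. It also implies a rectification theorem: every closed $E_2$-monoidal $\infty$-category has the form $\cA[W^{-1}]$, where $\cA$ is an ordinary closed braided monoidal category and both $\otimes$ and $[-,-]$ preserve $W$ in each variable (Theorem \ref{rectification}).

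The coherence theorem rests on a geometric fact of separate interest. Since configuration spaces of the plane are aspherical \cite{FN}, the free $E_2$-monoidal $\infty$-category on a set of objects is ordinary. We prove that this remains true after adjoining arbitrary generating morphisms with nonempty source (Theorem \ref{free}). The difficulty lies in generators with empty target, such as $[a,1]\otimes a\to 1$. Other strands can slide past the place where such a generator ends, so that a single morphism can begin in infinitely many ways. We show that these ways form a contractible complex.

Coherence for closed categories goes back to Kelly and Mac Lane \cite{KM}. Ordinary free braided categories are studied in \cite{JS,DV}, and a braided $\lambda$-calculus in \cite{Has}. We derive coherence from normalization by gluing. This method is due to Altenkirch, Hofmann and Streicher \cite{AHS} and Fiore \cite{Fiore}. It was applied to cartesian closed bicategories by Fiore and Saville \cite{FS} and to $\infty$-type theories by Uemura \cite{Ue}. Without internal homs, rectification by relative categories is due to Arakawa for monoidal and symmetric monoidal $\infty$-categories \cite{Ar}; for $\infty$-operads see \cite{Pra,ACP}. The closest geometric precedent is the asphericity of spaces of wickets, due to Brendle and Hatcher \cite{BH}, which concerns diagrams made of caps. Our surgery argument follows McCullough \cite{McC} and Cho \cite{Cho}. Its use is modelled on the proof by Hensel and Schultens \cite{HS} of Scharlemann's strong Haken theorem \cite{Sch}.

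Here is the plan. Section 2 collects the categorical tools. Section 3 describes free braided categories and reduces their properties to a theorem on complexes of curves, which is proved in Section 4. One lemma is deferred to Appendix A. Section 5 contains the coherence theorem, Section 6 the equivalence with double loop spaces, and Section 7 the remaining applications. Appendix B compares strict and weak free constructions.

\section{Categorical prerequisites}

We use the $\infty$-categories of \cite{HTT,HA}. They are small unless they are built from presheaves, and localizations of large categories are formed in a higher universe. A \textit{braided $\infty$-category} is an $E_2$-algebra in $\infty$-categories, and a \textit{monoidal functor} is a map of such algebras. An $\infty$-category is \textit{ordinary} if its mapping spaces are homotopy discrete. Ordinary braided $\infty$-categories are the same as braided monoidal categories \cite[5.1.2.4]{HA}. The classifying space $B\cC$ is the localization of $\cC$ at all morphisms.

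\begin{leer}\label{day}
If $\cC$ is braided, so is the $\infty$-category $\cP(\cC)$ of presheaves of spaces, under Day convolution. This product preserves colimits in each variable, and the Yoneda embedding $y$ is monoidal. For a monoidal functor $i$, left Kan extension $i_!$ is monoidal, restriction $i^*$ is lax monoidal, and the counit $i_!i^*\to\id$ is a monoidal transformation \cite[4.8.1 and 7.3.2.7]{HA}.
\end{leer}

\begin{defi}
A morphism $h\otimes a\to b$ in a braided $\infty$-category $\cA$ is \textit{universal} if it induces equivalences $\cA(x,h)\simeq\cA(x\otimes a,b)$ for all $x$. We then write $h=[a,b]$. We call $\cA$ \textit{closed} if $[a,b]$ always exists. A \textit{closed functor} is a monoidal functor between closed braided $\infty$-categories which preserves universal morphisms.
\end{defi}

\begin{lem}\label{closure}
The forgetful functor from closed braided $\infty$-categories and closed functors to braided $\infty$-categories has a left adjoint $\cC\mapsto\cC^{\cl}$. Up to equivalence, each object of $\cC^{\cl}$ is built from objects of $\cC$ by $\otimes$ and $[-,-]$.
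\end{lem}

\begin{proof}
Let $\Ev(\cC)$ be the space of all $(a,b,h,\ h\otimes a\to b)$. The functor $\Ev$ is accessible and preserves limits. So the pairs $(\cC,Z\to\Ev(\cC))$, with $Z$ a space, form a presentable $\infty$-category. Forgetting $Z$ has the left adjoint $\cC\mapsto(\cC,\emptyset)$. Impose two conditions: $Z$ maps by an equivalence to the space of pairs $(a,b)$, and the space of all $(z\in Z,\,x,\,x\to h)$ maps by an equivalence to the space of all $(z\in Z,\,x,\,x\otimes a\to b)$. They say that $\cC$ is closed and $Z$ is its space of universal morphisms. Each asks that a map of corepresentable functors be invertible, so they define a reflective subcategory \cite[5.5.4.15]{HTT}. This gives the left adjoint.

The objects built from $\cC$ span a closed full subcategory of $\cC^{\cl}$. By the universal property the identity of $\cC^{\cl}$ factors through it.
\end{proof}

\begin{lem}\label{localize}
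Let $q:\cA\to\cE$ be a closed functor and $W$ the class of morphisms which it inverts. Then $\otimes$ and $[-,-]$ preserve $W$ in each variable, and $q$ factors into closed functors $\cA\to\cA[W^{-1}]\to\cE$.
\end{lem}

\begin{proof}
The first claim is clear. Localization is a left adjoint which preserves finite products \cite[4.1.7.2]{HA}. Hence $\cA[W^{-1}]$ is braided and has its universal property for monoidal functors as well. The functors $-\otimes a$ and $[a,-]$ descend to it together with their unit and counit, so the first functor is closed. As it is essentially surjective, the second is closed too.
\end{proof}

A \textit{group completion} of an $E_2$-space is a universal map to a grouplike $E_2$-space. Recall that $\Omega^2$ is an equivalence from pointed simply connected spaces to grouplike $E_2$-spaces \cite{May}, \cite[5.2.6]{HA}.

\begin{prop}\label{completion}
For every braided $\infty$-category $\cC$ the map $B\cC\to B\cC^{\cl}$ is a group completion.
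\end{prop}

\begin{proof}
The morphisms $[a,1]\otimes a\to1$ show that $B\cC^{\cl}$ is grouplike. Regard a grouplike $E_2$-space $X$ as a braided $\infty$-category. Then $-\otimes a$ is an equivalence and all morphisms are invertible, so $X$ is closed and every $h\otimes a\to b$ is universal. Hence every monoidal functor $\cC^{\cl}\to X$ is closed. It follows that $\Map(B\cC^{\cl},X)\simeq\Map(\cC,X)\simeq\Map(B\cC,X)$.
\end{proof}

\begin{leer}\label{segal}
Let $N$ be the Rezk nerve from $\infty$-categories to simplicial spaces and $L$ its left adjoint. We use three standard facts \cite{Rezk}, \cite{AF}, \cite[4.1]{HTT}.
\begin{enumerate}
\item[(1)] $L$ preserves finite products. So it preserves free $E_2$-algebras and colimits of $E_2$-algebras.
\item[(2)] Pullback along a right fibration $\cE\to LY$ preserves colimits. Writing $Y$ as a colimit of simplices, we get $L(Y\times_{NLY}N\cE)\simeq\cE$.
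\item[(3)] Cofinal functors are those left orthogonal to right fibrations. So they are stable under composition, pushouts and colimits of arrows. If $K$ is a contractible poset and $K^\triangleleft$ is $K$ with a least element added, then $K\to K^\triangleleft$ is cofinal. An object is terminal if and only if its inclusion is cofinal.
\end{enumerate}
\end{leer}

\section{Free braided monoidal categories}

Let $D$ be the closed unit disc and $T$ a set of colours. A \textit{configuration} is a finite set of interior points of $D$, coloured by $T$. The space of configurations is the free $E_2$-algebra on $T$. Its components are aspherical, and we identify it with its fundamental groupoid $\mB=\mB(T)$, whose morphisms we call \textit{braids}. This is also the free braided $\infty$-category on $T$. The product $\Theta\otimes\Gamma$ places $\Theta$ and $\Gamma$ in two disjoint subdiscs.

\begin{leer}\label{curves}
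A \textit{curve} for $\Theta$ is a simple closed curve $c$ in $F=D\setminus\Theta$ whose disc $U_c\subset D$ contains a point of $\Theta$. We usually consider curves up to isotopy in $F$. A curve is \textit{proper} if $U_c$ does not contain all of $\Theta$. Two curves \textit{cross} if they cannot be made disjoint.

We freely use the basic facts on curves in surfaces \cite[Chapter 1]{FM}. Finitely many curves can be put in pairwise minimal position, which is characterized by the absence of bigons. Pairwise non-crossing curves can be realized disjointly, uniquely up to isotopy. For curves in a subsurface bounded by curves, isotopy and crossing can be tested in that subsurface. Moreover, the space of disjoint realizations of a given non-crossing family is contractible \cite{Gra}.
\end{leer}

\begin{defi}\label{signature}
A \textit{signature} is a functor $G:\mB^{\op}\to\Sets$ with $G(\emptyset)=\emptyset$, together with a \textit{target} configuration for each orbit of $G$. An element $g\in G(\Theta)$ is a \textit{generator} with \textit{source} $\Theta$. Let $\cG$ be the groupoid of pairs $(\Theta,g)$. The \textit{free braided $\infty$-category} $\cR_\infty$ on $G$ is the pushout of braided $\infty$-categories
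$$
\Free(\cG\times\Delta^1)\longleftarrow\Free(\cG\times\partial\Delta^1)\longrightarrow\mB, \eqno(\ast)
$$
where the right map is given by source and target. We write $\cR$ for the homotopy category of $\cR_\infty$. It is the free braided monoidal category on $G$.
\end{defi}

Targets may be empty. If $G$ is a sum of representables, we simply have a list of generating morphisms. In general an orbit has the form $\mB(-,\Theta)/H$, and describes a generator invariant under a subgroup $H\subset\Aut(\Theta)$. To extend a monoidal functor $e:\mB\to\cA$ over $\cR_\infty$ is to give, for each such orbit with target $\Delta$, a map of presheaves $\mB(-,\Theta)/H\to\cA(e-,e\Delta)$.

\begin{leer}\label{moves}
A \textit{move} on $\Theta$ is a pair $m=(\gamma,g)$ of a curve $\gamma$ and a generator $g\in G(\Theta\cap U_\gamma)$. Here $\Theta\cap U_\gamma$ is regarded as a configuration in $D$. A \textit{system} $S$ is a finite set of moves whose discs can be chosen disjoint. Replacing the points in each disc by the target of its generator gives a configuration $\Theta_S$. It is well defined up to a canonical braid, because the inclusion of a subdisc induces an equivalence of configuration spaces. For $S'\subset S$ the remaining moves form a system $S\setminus S'$ on $\Theta_{S'}$.

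Let $Y$ be the pushout $(\ast)$ formed in $E_2$-algebras in simplicial spaces. By \ref{segal}(1) we have $LY=\cR_\infty$. This pushout is computed degreewise, so
$$
Y_k=\Free(T\sqcup(\cG\times\{1,\ldots,k\})).
$$
Thicken each point labelled by a generator to a disc containing its source. Then $Y_k$ becomes the space of configurations $\Theta$ equipped with disjoint discs $U_i$, generators in $G(\Theta\cap U_i)$, and numbers in $\{1,\ldots,k\}$. The projection to $\Theta$ is a fibration, and it is the initial vertex map $Y_k\to Y_0$. By \ref{curves} its fibre is equivalent to the set of systems $S$ on $\Theta$ with a function $S\to\{1,\ldots,k\}$. The $i$-th vertex is obtained by performing the moves of value at most $i$.

The homotopy category of $LY$ is generated by the groupoid $Y_0$ and the edges of $Y$, subject to naturality and to the relations given by degenerate edges and by $Y_2$. Hence each system defines a morphism $S:\Theta\to\Theta_S$ of $\cR$. A general morphism is a sequence of moves followed by a braid, modulo \textit{interchanges}: the two moves of a system $\{m,m'\}$ may be performed in either order. The number of moves is the \textit{length} of the morphism.
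\end{leer}

\begin{defi}
Let $f:\Theta\to\Delta$ be a morphism of $\cR$. The \textit{complex of first moves} $K(f)$ has a simplex for each pair $(S,f')$, where $S$ is a nonempty system on $\Theta$ and $f'\circ S=f$. Its faces are the pairs $(S',f'\circ(S\setminus S'))$ with $\emptyset\ne S'\subset S$. We also write $K(f)$ for the poset of simplices. The curve of a vertex is called a \textit{first curve} of $f$.
\end{defi}

Each representative of $f$ of positive length determines a vertex. An interchange either preserves this vertex or moves it along an edge. So $K(f)$ is connected. It can be infinite, since a move with empty target leaves an empty disc across which later curves can be isotoped. The following theorem is proved in Section 4.

\begin{theo}\label{complex}
Let $f$ have positive length.
\begin{enumerate}
\item[(1)] $K(f)$ is contractible.
\item[(2)] A vertex is determined by its curve. Vertices with pairwise non-crossing curves span exactly one simplex.
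\item[(3)] For a disc $U\subset D$ whose boundary misses $\Theta$, the simplices whose discs can be chosen inside $U$ form a subcomplex $K^U(f)$ which is empty or connected.
\end{enumerate}
\end{theo}

\begin{theo}\label{free}
For every signature $\cR_\infty\to\cR$ is an equivalence.
\end{theo}

\begin{proof}
Fix $\Delta$ and let $\cE\to\cR_\infty$ be the right fibration of the presheaf $\cR(-,\Delta)$. We show that $\id_\Delta$ is terminal in $\cE$, which says that $\cR_\infty(-,\Delta)\simeq\cR(-,\Delta)$.

By \ref{segal}(2) we have $\cE=LZ$, where a simplex of $Z$ is a simplex of $Y$ together with a morphism in $\cR$ from its last vertex to $\Delta$. The vertices of $Z$ are the morphisms $f:\Theta\to\Delta$, and their lengths weakly decrease along edges. Let $Z^n\subset Z$ consist of the simplices whose initial vertex has length at most $n$. Then $Z^0\simeq\{\id_\Delta\}$. By \ref{segal}(3) it suffices to show that $LZ^{n-1}\to LZ^n$ is cofinal for $n\ge1$.

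Let $C_k\subset Z_{k+1}$ consist of the simplices whose initial vertex has length exactly $n$. These form a simplicial space $C$, using the operators which retain the initial vertex. Omitting that vertex defines $d_0:C\to Z^n$. Let $C'=d_0^{-1}(Z^{n-1})$. The components of $C_k$ outside $C'_k$ consist of the simplices with degenerate first edge, and $d_0$ maps them by an equivalence to the components of $Z^n_k$ outside $Z^{n-1}_k$. Hence $Z^n$ is the pushout of $Z^{n-1}\leftarrow C'\to C$.

The initial vertex maps $C$ to the groupoid of all $f$ of length $n$. By \ref{moves} the fibre of $C$ over $f$ is the nerve of $K(f)^\triangleleft$, with the empty system as least element, and the fibre of $C'$ is the nerve of $K(f)$. So $LC'\to LC$ is a colimit of the functors $K(f)\to K(f)^\triangleleft$. These are cofinal by \ref{complex}(1).
\end{proof}

\begin{rema}
The condition $G(\emptyset)=\emptyset$ cannot be omitted. A generator $1\to1$ would make the endomorphisms of the unit a free $E_3$-algebra on a point, which has a component $\mathbb{R}P^2$.
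\end{rema}

Let $k:\mB\to\cR$ be the inclusion. We call a presheaf on $\cR$ \textit{induced} if it is equivalent to $k_!E$ for some $E:\mB^{\op}\to\Sets$. Equivalently, it is a sum of homotopy quotients $y\Theta/H$ by subgroups $H\subset\Aut(\Theta)$.

\begin{prop}\label{induced}
Induced presheaves have homotopy discrete values. If $P$ and $P'$ are induced, so are $P\otimes P'$ and $P(-\otimes\Gamma)$ for each configuration $\Gamma$.
\end{prop}

\begin{proof}
We first show that $\Aut(\Delta)$ acts freely on $\cR(\Theta,\Delta)$. This is clear in length $0$. If $f=f'\circ m$ and $bf=f$, then $(m,f')$ and $(m,bf')$ are vertices of $K(f)$ with the same curve. So $bf'=f'$ by \ref{complex}(2), and $b=\id$ by induction. This proves the first claim. The second holds because $(y\Theta/H)\otimes(y\Theta'/H')=y(\Theta\otimes\Theta')/(H\times H')$.

For the third let $U$ be the disc of the first factor of $\Theta\otimes\Gamma$. Let $\Red(\Theta)$ be the set of $r:\Theta\otimes\Gamma\to\Delta$ with $K^U(r)=\emptyset$. An element of $k_!\Red(\Theta)$ is a pair $(t:\Theta\to\Theta',\ r\in\Red(\Theta'))$, modulo braids of $\Theta'$. We claim that
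$$
k_!\Red\to\cR(-\otimes\Gamma,\Delta),\qquad (t,r)\mapsto r\circ(t\otimes\Gamma)
$$
is bijective, and use induction on the length of $f:\Theta\otimes\Gamma\to\Delta$. If $K^U(f)$ is empty, then $t$ is a braid in any preimage, so the only preimage is $(\id,f)$. Otherwise each vertex $(m,f')$ of $K^U(f)$ gives a preimage $(t'\circ m,r)$, where $(t',r)$ is the preimage of $f'$, and all preimages arise in this way. Both ends of an edge $(S,f'')$ give $(t''\circ S,r)$, where $(t'',r)$ is the preimage of $f''$. So the claim follows from \ref{complex}(3).

A subgroup $H\subset\Aut(\Delta)$ preserves $\Red$ and acts freely on it. Hence $(y\Delta/H)(-\otimes\Gamma)\simeq k_!(\Red/H)$ is induced.
\end{proof}

\section{On the homotopy type of the complex of first moves}

In this section we prove Theorem \ref{complex}. Throughout, $f:\Theta\to\Delta$ is a morphism of $\cR$ and $F=D\setminus\Theta$.

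\begin{leer}\label{diagram}
A representative of $f$ can be drawn as a graph in $D\times[0,1]$ starting from $\Theta\times\{0\}$. Points travel along monotone strands. At a move, the strands in its disc are coned to a \textit{node}, from which the strands of the target emerge. A change of representative changes the graph by an isotopy which fixes the boundary and keeps the strands monotone; an interchange just reverses the order of the heights of two nodes.

So the following depend only on $f$: the abstract graph, the complement $M=M(f)$ with the surface $F=F\times\{0\}$ in its boundary, and the free homotopy class in $M$ of a small horizontal circle around each node. Two first curves enclose equal or disjoint sets of points, according to whether they belong to the same node. If they do not cross, they are therefore equal or have disjoint discs.

A curve is \textit{null} if it is null-homotopic in $M$. We call $f$ \textit{reducible} if it has a proper null curve.
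\end{leer}

\begin{leer}\label{kampen}
Let $(m,f')$ be a vertex with curve $\gamma$. The cone from $\gamma$ to its node, without the apex, is a half-open annulus $A_\gamma$ which is closed in $M$. It cuts $M$ into pieces equivalent to $U_\gamma\setminus\Theta$ and to $M(f')$. Since $\gamma$ is part of a basis of $\pi_1(U_\gamma\setminus\Theta)$, van Kampen's theorem shows that $\pi_1M(f)$ is the free product of $\pi_1M(f')$ with a free group. We conclude, using induction on the length for (1) and (2):
\begin{enumerate}
\item[(1)] $\pi_1M$ is free.
\item[(2)] $\partial D$ is null-homotopic in $M$ if and only if $\Delta=\emptyset$.
\item[(3)] A loop outside $U_\gamma$ is null-homotopic in $M(f)$ if and only if it is so in $M(f')$.
\item[(4)] A curve inside $U_\gamma$ other than $\gamma$ is not null. Indeed, it is nonzero in the quotient $H_1(U_\gamma\setminus\Theta)/[\gamma]$ of $\pi_1M$.
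\end{enumerate}
\end{leer}

Lifts will always be taken in the universal cover $\widetilde M$ of $M$. A lift of a curve is a component of its preimage. If $c$ and $\gamma$ are transverse curves, a \textit{wave} of $c$ at $\gamma$ is a subarc of $c$ which meets $\gamma$ exactly in its ends and lifts to an arc with both ends on the same lift of $\gamma$.

\begin{lem}\label{wave}
Let $\sigma$ be a finite family of disjoint curves, each null or first.
\begin{enumerate}
\item[(1)] In each component $\widetilde F$ of the preimage of $F$, the graph dual to the lifts of $\sigma$ is a tree.
\item[(2)] Let $c$ be a curve transverse to $\sigma$ which meets $\sigma$. Suppose that $c$ is null, or that $\sigma$ is a single first curve and $c$ is freely homotopic in $M$ to a first curve. Then $c$ has a wave at a curve of $\sigma$ whose interior misses $\sigma$.
\item[(3)] Let $\omega$ be a wave at $\gamma\in\sigma$. One of the two simple closed curves formed by $\omega$ and an arc of $\gamma$ is null-homotopic in $M$. If $\gamma$ is null, both are.
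\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z$ be a closed curve in $\widetilde F$ or a lift of a first curve $\gamma$. Then $z$ bounds a singular disc in $\widetilde M$, respectively a lift of $A_\gamma$. Push a closed curve $x\subset\widetilde F$ slightly into the interior of $\widetilde M$. It meets this surface in points corresponding to $x\cap z$. Since $x$ is null-homotopic, \textit{$x$ meets $z$ an even number of times}. So every lift of a curve of $\sigma$ separates $\widetilde F$.

(2) If $c$ is null, it lifts to a closed edge path in the tree of (1). Such a path backtracks, and this gives the wave. In the other case let $\sigma=\{\gamma\}$ and use the tree dual to the lifts of $A_\gamma$ in $\widetilde M$. Each of these lifts contains exactly one lift of $\gamma$. A lift of $c$ defines a periodic edge path. If it did not backtrack, the deck transformation of $c$ would translate a line and fix no vertex. But it does fix a vertex, because $c$ is freely homotopic to a small horizontal circle around a node, and such a circle misses $A_\gamma$.

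(3) This is clear if $\gamma$ is null. Otherwise the lift $\tilde\gamma$ containing the ends $p<q$ of $\tilde\omega$ is a line, by \ref{kampen}(1). Let $t$ be the generator of its stabilizer with $tp>p$. If $q<tp$, the segment $[p,q]$ projects to the required arc. Otherwise $p<tp<q<tq$. The arcs $\tilde\omega$ and $t\tilde\omega$ are disjoint and lie on the same side of $\tilde\gamma$. Close up $t\tilde\omega$ by an arc parallel to $[tp,tq]$ on the other side. The result meets $\tilde\omega\cup[p,q]$ exactly once, which contradicts the proof of (1).
\end{proof}

Let $\widehat F=F$ if $\Delta\ne\emptyset$. If $\Delta=\emptyset$, let $\widehat F$ be $F$ with a disc attached along $\partial D$. By \ref{kampen}(2), isotopy in $\widehat F$ does not change the free homotopy class of a curve in $M$. Moreover, a simple closed curve which is null-homotopic in $M$ is a proper null curve exactly if it bounds no disc in $\widehat F$.

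\begin{lem}\label{haken}
Let $P$ be $\widehat F$ or the part of $F$ inside a proper curve.
\begin{enumerate}
\item[(1)] If $P$ contains a proper null curve, it contains one missing any given family $\sigma$ of disjoint first curves in $P$.
\item[(2)] If it contains none, any two first curves in $P$ can be made disjoint in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) let $c$ be a proper null curve in $P$. In (2) let $c$ be one of the two curves and $\sigma$ the other. Isotope $c$ in $P$ so that it meets $\sigma$ minimally and lies in $F$. Suppose it still meets $\sigma$. By \ref{wave}, an arc of $c$ with interior missing $\sigma$ and an arc of $\sigma$ form a simple closed curve which is null-homotopic in $M$. By minimality it bounds no disc in $P$. Pushing it off $\sigma$ gives a proper null curve in $P$ which misses $\sigma$. This proves both statements.
\end{proof}

\begin{lem}\label{discs}
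Let $P\subset F$ be the inside of a curve, or the complement of a finite, possibly empty, family of disjoint curves. Let $V(P)$ be the simplicial complex whose vertices are the proper null curves isotopic into $P$, and whose simplices are the non-crossing sets. Then $V(P)$ is empty or contractible.
\end{lem}

\begin{proof}
Let $c_0,\ldots,c_r$ be vertices, realized in $P$ in general and pairwise minimal position. We show by induction on $\sum_{j>0}|c_j\cap c_0|$ that the full subcomplex on them is null-homotopic in $V(P)$. If the sum is zero, it is a cone.

Otherwise $c_0$ has waves at some of the $c_j$ by \ref{wave}(2). Choose $j$ and a wave $\omega$ at $c_j$ which is minimal under inclusion among all of them. Then $\omega$ misses each $c_l$ disjoint from $c_j$. For a lift of $\omega$ defines a closed path in the tree dual to the lifts of $c_l$, and a backtrack would be a smaller wave.

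A regular neighbourhood of $c_j\cup\omega$ is bounded by a copy of $c_j$ and two further simple closed curves. These are null-homotopic in $M$ by \ref{wave}(3), and they enclose points of $\Theta$ by minimal position. The disc of at least one of them is contained in $U_{c_j}$ or disjoint from it. That one, say $c'$, is proper. It lies in $P$, meets $c_0$ less often than $c_j$ does, and misses $c_j$ and every $c_l$ disjoint from $c_j$. So replacing $c_j$ by $c'$ changes the inclusion of our subcomplex to a contiguous map, and it lowers the sum.
\end{proof}

\begin{leer}\label{split}
\textbf{Splittings:} Let $c$ be a curve with disc $U$. A morphism $s$ with source $\Theta\cap U$ can be performed inside $U$, leaving the other points of $\Theta$ fixed. We call the result $s^U$. We say that $f$ \textit{splits along} $c$ if
$$
f=f_0\circ s^U\qquad\textrm{with}\qquad s:\Theta\cap U\to\emptyset,\quad f_0:\Theta\setminus U\to\Delta.
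$$
Both factors are determined by $f$ and $c$. Indeed, erasing a union of components of the graph takes moves to moves or identities and respects interchanges, so it is well defined on morphisms. We obtain $f_0$ by erasing the components which start in $U$, and $s$ by erasing the others.
\end{leer}

\begin{lem}\label{join}
Suppose that all morphisms shorter than $f$ split along their null curves. Let $c$ be a null curve of $f$, and let $K_c\subset K(f)$ consist of the simplices whose curves do not cross $c$. If $K_c\ne\emptyset$, then $f$ splits along $c$. If $f=f_0\circ s^U$ is a splitting along $c$, then $K_c$ is a join
$$
K_c\cong K(s)\ast K_{\rm out}.
$$
Here a simplex of $K_{\rm out}$ is a pair $(S,f_0')$, where $S$ is a nonempty system on $\Theta$ with discs disjoint from $U$, which becomes a simplex of $K(f_0)$ when the points in $U$ are forgotten.
\end{lem}

\begin{proof}
Let $(S,f')\in K_c$. By \ref{kampen}(4) each disc of $S$ can be chosen inside $U$ or disjoint from $U$. Write $S=S_{\rm in}\sqcup S_{\rm out}$ accordingly. By \ref{kampen}(3) the loop $c$ is null-homotopic in $M(f')$. So $f'=f_0'\circ(s')^U$, where $s'=\id_\emptyset$ if no points remain in $U$. Interchanging moves gives
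$$
f=(f_0'\circ S_{\rm out})\circ(s'\circ S_{\rm in})^U.
$$
So $f$ splits, and by uniqueness $s=s'\circ S_{\rm in}$ and $f_0=f_0'\circ S_{\rm out}$. Conversely, any two such factorizations, with systems not both empty, define a simplex of $K_c$. The two constructions are inverse by uniqueness of the splitting of $f'$, and they respect faces.
\end{proof}

A graph is \textit{chordal} if it has no induced cycle of length at least four. The next lemma is proved in Appendix A.

\begin{lem}\label{chordal}
Suppose that $f$ is not reducible and that all its first curves are proper. Then the graph of first curves, in which distinct non-crossing curves are adjacent, is chordal.
\end{lem}

\begin{prop}\label{induction}
Every morphism $f$ splits along each of its null curves. If it has positive length, it satisfies \ref{complex}(1) and (2).
\end{prop}

\begin{proof}
We use induction on the length and, for fixed length, on the size of $\Theta$. In length $0$ there are no null curves and $K(f)$ is empty. If the non-proper curve is null, then $\Delta=\emptyset$ and $f$ splits along it trivially.

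\textit{Case 1: $f$ is reducible.} By \ref{haken}(1) some proper null curve misses some first curve, so $f$ splits along it by \ref{join}. Suppose that $f=f_0\circ s^U$ splits along a proper null curve $c$, and let $c'$ be a proper null curve not crossing $c$. The induction hypothesis applies to $f_0$, which is shorter, and to $s$, which is no longer and has smaller source. Note that $s$ has positive length. If $c'$ is not inside $c$, it does not cross a first move of $s$, so $f$ splits along $c'$ by \ref{join}. If $c'$ is inside $c$, it is null for $s$, because erasing gives an inclusion $M(f)\subset M(s)$. Then $s$, and hence $f$, splits along $c'$. Since $V(F)$ is connected, $f$ splits along all null curves.

Now take vertices of $K(f)$ with pairwise non-crossing curves. By \ref{haken}(1) they lie in $K_c=K(s)\ast K_{\rm out}$ for some proper null curve $c$. Statement \ref{complex}(2) holds for $K(s)$ and $K(f_0)$. It passes from $K(f_0)$ to $K_{\rm out}$, because a simplex of $K_{\rm out}$ is just a simplex of $K(f_0)$ together with a choice of its discs in the complement of $U$. So it holds for the join, and hence for $K(f)$.

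Finally, consider the pairs of simplices $S\in K(f)$ and $\sigma\in V(F)$ whose curves do not cross. This set is closed under taking faces. For fixed $S$, the possible $\sigma$ form a contractible complex by \ref{haken}(1) and \ref{discs}. For fixed $\sigma$ choose an innermost curve $c\in\sigma$. The possible $S$ form a subcomplex $K(s)\ast K'$ of $K_c$ with $K'\subset K_{\rm out}$, which is contractible because $K(s)$ is. By Quillen's fibre lemma for closed relations \cite[1.8]{Q} we get $K(f)\simeq V(F)\simeq\ast$.

\textit{Case 2: $f$ is not reducible.} If the curve of some vertex is not proper, that vertex lies on no edge, so the connected complex $K(f)$ is a point. Otherwise all first curves are proper. They are then not null, so every first move has nonempty target.

Let $v=(m,f')$ be a vertex with disc $U$. Since $U$ contains points both of $\Theta$ and of $\Theta_m$, isotopy and crossing of curves outside $U$ mean the same for both configurations. So the link of $v$ is the full subcomplex of $K(f')$ on the moves whose discs can be chosen disjoint from $U$. By induction we obtain:
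\begin{enumerate}
\item[$(\dagger)$] An edge at $v$ is determined by the curve of its other end. Edges at $v$ whose other ends have pairwise non-crossing curves span exactly one simplex.
\end{enumerate}

Let $v_0,\ldots,v_r$ be a shortest edge path between two vertices, with curves $\gamma_0,\ldots,\gamma_r$. By $(\dagger)$ the curves $\gamma_{i-1}$ and $\gamma_{i+1}$ cross. We claim that $\gamma_i$ and $\gamma_j$ cross whenever $j-i\ge2$. Take a counterexample with $j-i$ minimal, so that $j-i\ge3$. Then $\gamma_i\ne\gamma_j$, because only the first of them crosses $\gamma_{j-1}$. Thus $\gamma_i,\ldots,\gamma_j$ is an induced cycle of length at least four, contrary to \ref{chordal}.

Since $K(f)$ is connected, vertices with non-crossing curves are therefore equal or adjacent. Together with $(\dagger)$ this proves \ref{complex}(2). So $K(f)$ is the flag complex of a connected chordal graph. Such a complex is contractible. Indeed, it is a directed union of finite connected full subcomplexes. Each of these has a vertex whose neighbours span a simplex \cite{Dirac}, and so collapses to a point by induction.
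\end{proof}

It remains to prove \ref{complex}(3). We may assume that $\partial U$ is a proper curve. If $U$ contains no null curve, then $K^U(f)$ is empty or a simplex, by \ref{haken}(2) and \ref{complex}(2).

Otherwise, for each null curve $c$ in $U$ let $K(s_c)\subset K^U(f)$ be the first factor of the join \ref{join}. It is nonempty and connected, and every vertex not crossing $c$ lies in it or is adjacent to it. If $c$ and $c'$ do not cross, then $K(s_c)$ and $K(s_{c'})$ are nested or joined. By \ref{discs} all $K(s_c)$ therefore lie in one component of $K^U(f)$. By \ref{haken}(1) so does every vertex. This completes the proof of Theorem \ref{complex}.

\section{The coherence theorem}

We encode a braided multicategory by the braided monoidal category which it generates.

\begin{defi}\label{envelope}
An ordinary braided category $\cC$ is an \textit{envelope} if there are a set $X$ and an essentially surjective monoidal functor $i:\mB(X)\to\cC$ such that the lax monoidal functor $i^*y:\cC\to\cP(\mB(X))$ is monoidal.
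\end{defi}

Explicitly, for $n\ge0$ every morphism $i\Theta\to c_1\otimes\ldots\otimes c_n$ is a braid $\Theta\to\Theta_1\otimes\ldots\otimes\Theta_n$ followed by a product of morphisms $i\Theta_j\to c_j$, uniquely up to braids of the $\Theta_j$. The simplest example is $\mB(X)$ itself.

\begin{theo}\label{coherence}
If $\cC$ is an envelope, then $\cC^{\cl}$ is ordinary. In particular, it is the free closed braided monoidal category on $\cC$.
\end{theo}

Write $\cA=\cC^{\cl}$ and let $\varphi:\cC\to\cA$ be the unit. We will exhibit each mapping space of $\cA$ as a retract of a value of an induced presheaf.

\begin{leer}\label{lifting}
\textbf{A signature:} Let $T$ be a set of representatives for the objects of $\cA$, and $e:\mB=\mB(T)\to\cA$ the resulting monoidal functor. For each nonempty $\Theta$, each subgroup $H\subset\Aut(\Theta)$, each $\Delta$ and each homotopy class of maps $\mB(-,\Theta)/H\to\cA(e-,e\Delta)$, take one orbit $\mB(-,\Theta)/H$ with target $\Delta$. Let $\cR$ be free on this signature. By Theorem \ref{free} these maps extend $e$ to a monoidal functor $j:\cR\to\cA$.

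For $a\in\cA$ put $\hat a=\cA(j-,a)\in\cP(\cR)$. By construction we have the following lifting property: \textit{if $P$ is a sum of presheaves $y\Theta/H$ with $\Theta\ne\emptyset$, then every map $P\to\widehat{j\Delta}$ lifts to $y\Delta$.}
\end{leer}

\begin{leer}\label{glue}
\textbf{The glued category:} Let $\Gl$ be the $\infty$-category of triples $(P,a,\ j_!P\to ya)$ with $P\in\cP(\cR)$ and $a\in\cA$. The third entry, which we omit from the notation, is the same as a map $P\to\hat a$. By \ref{day}
$$
\Gl=\cP(\cR)\times_{\cP(\cA)}\cP(\cA)^{\Delta^1}\times_{\cP(\cA)}\cA
$$
is a limit of braided $\infty$-categories, and the projection $\pi:\Gl\to\cA$ is monoidal. Its mapping spaces are
$$
\Gl((P,a),(Q,b))=\Map(P,Q)\times_{\Map(P,\hat b)}\cA(a,b).
$$
There is a monoidal functor $\cR\to\Gl$ sending $\Gamma$ to $\Gamma^\flat=(y\Gamma,j\Gamma)$. By the Yoneda lemma $\Gl(\Gamma^\flat,(Q,b))\simeq Q(\Gamma)$.
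\end{leer}

\begin{lem}\label{glueclosed}
$\Gl$ and $\pi$ are closed, and $[\Gamma^\flat,(Q,b)]\simeq(Q(-\otimes\Gamma),[j\Gamma,b])$.
\end{lem}

\begin{proof}
$\cP(\cR)$ is closed. Given $(P,a)$ and $(Q,b)$, put $h=[a,b]$. The composite $\hat h\otimes P\to\hat h\otimes\hat a\to\hat b$ has an adjoint $\hat h\to[P,\hat b]$. Let $H=[P,Q]\times_{[P,\hat b]}\hat h$, with its projection to $\hat h$. For any $(P',a')$ we have
$$
\Gl((P',a'),(H,h))\simeq\Map(P',[P,Q])\times_{\Map(P',[P,\hat b])}\cA(a',h).
$$
By adjunction this is $\Gl((P'\otimes P,a'\otimes a),(Q,b))$. So $(H,h)$ is the internal hom, and its evaluation lies over that of $\cA$. If $(P,a)=\Gamma^\flat$, then $\hat h\to[P,\hat b]=\cA(j(-)\otimes j\Gamma,b)$ is an equivalence. Hence $H\simeq[y\Gamma,Q]=Q(-\otimes\Gamma)$.
\end{proof}

We call $Z\in\Gl$ \textit{good} if there are morphisms
$$
\Gamma^\flat\longrightarrow Z\longrightarrow(P,b)
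$$
with $P$ induced, both of which are inverted by $\pi$.

\begin{lem}\label{good}
If $Z_1$ and $Z_2$ are good, so are $Z_1\otimes Z_2$ and $[Z_1,Z_2]$.
\end{lem}

\begin{proof}
Choose $\Gamma_i^\flat\to Z_i\to(P_i,b_i)$ as in the definition. For the product we tensor these morphisms and use \ref{induced}.

For the internal hom, the second morphism is $[Z_1,Z_2]\to[\Gamma_1^\flat,(P_2,b_2)]$. It is inverted by the closed functor $\pi$. The presheaf of its target is $P_2(-\otimes\Gamma_1)$, which is induced by \ref{induced}.

For the first morphism choose a colour $h\in T$ with a universal morphism $u:jh\otimes b_1\to j\Gamma_2$. The presheaf $yh\otimes P_1$ is a sum of terms $y(h\otimes\Theta)/H$, and the configurations $h\otimes\Theta$ are nonempty. So by \ref{lifting} there is a morphism $h^\flat\otimes(P_1,b_1)\to\Gamma_2^\flat$ over $u$. Its adjoint gives
$$
h^\flat\longrightarrow[(P_1,b_1),\Gamma_2^\flat]\longrightarrow[Z_1,Z_2],
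$$
and $\pi$ inverts both arrows.
\end{proof}

\begin{lem}\label{section}
$\pi$ has a section $\Phi:\cA\to\Gl$ all of whose values are good.
\end{lem}

\begin{proof}
Choose a map $X\to T$ representing $\varphi i$ on generators. It induces a monoidal functor $l:\mB(X)\to\mB\to\cR$ with $jl\simeq\varphi i$. Since $\cC$ is an envelope, $l_!i^*y:\cC\to\cP(\cR)$ is monoidal. The counit gives a monoidal transformation
$$
j_!l_!i^*y\simeq\varphi_!i_!i^*y\longrightarrow\varphi_!y\simeq y\varphi.
$$
So $c\mapsto(l_!i^*yc,\varphi c)$ is a monoidal functor $\cC\to\Gl$ over $\varphi$. Its values are good. Indeed, $l_!i^*yc$ is induced, because $i^*yc$ takes values in sets and $\mB(X)\to\mB$ is faithful. And an isomorphism $i\Theta\cong c$ defines a morphism from $(l\Theta)^\flat$ which $\pi$ inverts.

These values generate a small closed full subcategory of $\Gl$. So the functor extends to a closed functor $\Phi:\cA\to\Gl$. As $\pi\Phi$ is closed and extends $\varphi$, it is equivalent to the identity. All values of $\Phi$ are good by \ref{closure} and \ref{good}.
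\end{proof}

We can now prove Theorem \ref{coherence}. Given $a,b\in\cA$, choose morphisms $\Gamma^\flat\to\Phi a$ and $\Phi b\to(P,b')$ inverted by $\pi$, with $P$ induced. The composite
$$
\cA(a,b)\xrightarrow{\ \Phi\ }\Gl(\Phi a,\Phi b)\longrightarrow\Gl(\Gamma^\flat,(P,b'))\xrightarrow{\ \pi\ }\cA(j\Gamma,b')
$$
is composition with two equivalences. So $\cA(a,b)$ is a retract of $\Gl(\Gamma^\flat,(P,b'))\simeq P(\Gamma)$, which is homotopy discrete by \ref{induced}.\hfill$\Box$

\section{Equivalences of categories}

As in \cite{FSV}, let $\Cat^{\Br}$ be the category of strict braided monoidal categories and strict braided functors. Let $\Cat^{\Br}_{\cl}$ be the category of those with a chosen universal morphism $[a,b]\otimes a\to b$ for all $a,b$, and of strict braided functors preserving the choices. In either category $\we$ is the class of morphisms inducing equivalences of classifying spaces. Let $\we_g\subset\Cat^{\Br}$ be the class of morphisms which do so after group completion. We use the theorem of Fiedorowicz, Stelzer and Vogt that $B$, followed by group completion, induces an equivalence
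$$
\Cat^{\Br}[\we_g^{-1}]\simeq\Omega^2\Top[\we^{-1}] \eqno(\ast\ast)
$$
with the homotopy category of double loop spaces (\cite[8.22]{FSV}; see also \cite{FSV2}).

\begin{leer}\label{str}
We recall the strictification functor $\str:\Cat^{\Br}\to\Cat^{\Br}$ of \cite[Section 5]{FSV}. The objects of $\str\cA$ are the words in objects of $\cA$. A morphism $\Theta\to(b_1,\ldots,b_n)$ is a braid from $\Theta$ to a concatenation $\Theta_1\cdots\Theta_n$, together with morphisms $\bigotimes\Theta_j\to b_j$ in $\cA$, modulo braids of the $\Theta_j$. So $\str\cA$ is an envelope. Multiplying out defines a natural morphism $r:\str\cA\to\cA$, which is a weak equivalence \cite[5.3]{FSV}.
\end{leer}

Both of our categories are defined by essentially algebraic theories. So the forgetful functor $\Cat^{\Br}_{\cl}\to\Cat^{\Br}$ has a left adjoint $\Cl$, which adjoins internal homs by generators and relations. The following consequence of Theorem \ref{coherence} is checked in Appendix B.

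\begin{lem}\label{strict}
Let $\cC\in\Cat^{\Br}$ be an envelope whose monoid of objects is free. Then the canonical closed functor $\cC^{\cl}\to\Cl(\cC)$ is an equivalence.
\end{lem}

\begin{theo}\label{loops}
Let $Q=\Cl\circ\str:\Cat^{\Br}\to\Cat^{\Br}_{\cl}$.
\begin{enumerate}
\item[(1)] The natural morphisms $\cA\xleftarrow{r}\str\cA\to Q\cA$ exhibit $BQ\cA$ as the group completion of $B\cA$.
\item[(2)] The classifying space functor induces an equivalence of categories
$$
\Cat^{\Br}_{\cl}[\we^{-1}]\simeq\Omega^2\Top[\we^{-1}].
$$
In particular, every double loop space is equivalent, as a double loop space, to the classifying space of a closed braided monoidal category.
\end{enumerate}
\end{theo}

\begin{proof}
(1) follows from \ref{str}, \ref{strict} and \ref{completion}.

(2) The forgetful functor $U$ maps $\we$ into $\we_g$. By (1), $Q$ maps $\we_g$ into $\we$, and $UQ$ is joined to the identity by natural morphisms in $\we_g$. For $\cA\in\Cat^{\Br}_{\cl}$ the morphism $r$ extends to a natural morphism $QU\cA\to\cA$ in $\Cat^{\Br}_{\cl}$. Since $B\cA$ is grouplike, $\str\cA\to QU\cA$ is a weak equivalence by (1). Hence so is $QU\cA\to\cA$. Thus $U$ and $Q$ induce inverse equivalences between $\Cat^{\Br}_{\cl}[\we^{-1}]$ and $\Cat^{\Br}[\we_g^{-1}]$. Now apply $(\ast\ast)$, and note that group completion does not change a grouplike space.
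\end{proof}

\section{Applications}

\textbf{The two-sphere}

\begin{theo}\label{sphere}
The classifying space of the free closed braided monoidal category on a set $X$ of objects is equivalent, as a double loop space, to $\Omega^2\bigvee_XS^2$. For one object its $n$-th homotopy group is $\pi_{n+2}(S^2)$.
\end{theo}

\begin{proof}
By \ref{coherence} this category is $\mB(X)^{\cl}$. By \ref{completion} its classifying space is the free grouplike $E_2$-space on $X$. So is $\Omega^2\bigvee_XS^2$, because its space of double loop maps to $\Omega^2Y$ is $\Map_*(\bigvee_XS^2,Y)=(\Omega^2Y)^X$.
\end{proof}

\vspace{2ex}
\textbf{Closed braided $\infty$-categories}

We use Pratali's theorem \cite[Theorem 3.13]{Pra}: for a normal dendroidal set $X$ there is a natural map from the nerve of a discrete coloured operad to $X$, the root functor, which is a localization at a set of unary operations. Every operation of $X$ is in its image. By naturality it suffices to see this for a corolla, where it is clear. We pass between dendroidal sets and Lurie's $\infty$-operads by \cite{CHH}.

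\begin{theo}\label{rectification}
For every closed braided $\infty$-category $\cE$ there are an ordinary closed braided monoidal category $\cA$ and a class $W$ of morphisms, preserved by $\otimes$ and $[-,-]$ in each variable, such that $\cA[W^{-1}]\simeq\cE$ as closed braided $\infty$-categories.
\end{theo}

\begin{proof}
Regard $\cE$ as an $\infty$-operad $\cE^\otimes$ over $E_2$. Choose a localization $\rho:\cO\to\cE^\otimes$ as above, so that $\cO$ is discrete and every operation of $\cE^\otimes$ is equivalent to one in the image. Let $\cC$ be the $E_2$-monoidal envelope of $\cO\to E_2$ \cite[2.2.4]{HA}. Monoidal functors out of $\cC$ are the same as operad maps out of $\cO$ over $E_2$.

An object of $\cC$ is a tuple $(x_1,\ldots,x_n)$ of colours of $\cO$ with a point of $E_2(n)$. The space of maps from it to an object $(z_1,\ldots,z_m)$ is a homotopy fibre of the map
$$
\coprod_{\alpha:\{1,\ldots,n\}\to\{1,\ldots,m\}}\ \prod_{j=1}^m\cO\bigl((x_i)_{\alpha(i)=j};z_j\bigr)\longrightarrow E_2(n)
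$$
given by composition with the chosen point of $E_2(m)$. The source is discrete and the target aspherical, so $\cC$ is ordinary. The product decomposition shows that $\cC$ is an envelope in the sense of \ref{envelope}, with $X$ the set of colours.

By \ref{coherence} the category $\cA=\cC^{\cl}$ is ordinary. The map $\rho$ induces a closed functor $q:\cA\to\cE$. Let $W$ be the class which it inverts, and let $\cA\xrightarrow{\lambda}\cA[W^{-1}]\xrightarrow{\bar q}\cE$ be the factorization of \ref{localize}. The map $\cO\to\cA[W^{-1}]^\otimes$ inverts all unary operations which $\rho$ inverts. So it factors through a lax monoidal functor $g:\cE\to\cA[W^{-1}]$, and $\bar qg\simeq\id$.

Any morphism $u:a_1\otimes\ldots\otimes a_n\to b$ of $\cE$ comes from an operation of $\cO$, and hence from a morphism $\tilde u:x_1\otimes\ldots\otimes x_n\to z$ of $\cA$. The morphism $ga_1\otimes\ldots\otimes ga_n\to gb$ induced by $u$ is $\lambda\tilde u$. If $u$ is invertible, then $\tilde u\in W$. So $g$ is monoidal. If $n=2$ and $u$ is universal, then the adjoint $x_1\to[x_2,z]$ of $\tilde u$ is in $W$, so $\lambda\tilde u$ is universal. So $g$ is closed. The closed functors $gq$ and $\lambda$ agree on $\cO$ and are therefore equivalent. Hence $g\bar q\simeq\id$.
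\end{proof}

In a higher universe this applies, for example, to the modules over an $E_3$-ring spectrum. It gives a model in which neither the tensor product nor the internal hom has to be derived.

\vspace{2ex}
\textbf{Iterated monoidal categories}

A braided monoidal category is a $2$-fold monoidal category \cite{BFSV}. So by \ref{loops} the $2$-fold monoidal categories with closed products model all double loop spaces. This does not extend to more products. Let $\cM_k$ be the operad of $k$-fold monoidal categories, with products $\Box_1,\ldots,\Box_k$ and unit $0$. Each $\cM_k(n)$ is a poset. The elements of $\cM_k(2)$ are $1\Box_i2$ and $2\Box_i1$, each lies below those of larger index, and $B\cM_k(2)=S^{k-1}$.

\begin{prop}\label{negative}
Let $3\le k<\infty$ and let $\cA$ be a $k$-fold monoidal category in which one of the products is closed on one side. Then for all objects $x,a$ the map $S^{k-1}\to B\cA$ induced by $\alpha\mapsto\alpha(x,a)$ is null-homotopic. In particular, $B\cA$ is not equivalent to $\Omega^k(S^k\vee S^k)$ as a $k$-fold loop space.
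\end{prop}

\begin{proof}
Evaluation, preceded by an interchange, gives an object $h$ and a morphism $h\Box_1a\to0$ or $a\Box_1h\to0$. The two cases are symmetric and we treat the first. Let $\alpha_0=1\Box_12$. For $\alpha\ne\alpha_0$ the interchanges give a morphism
$$
\kappa_\alpha:h\,\Box_1\,\alpha(x,a)\longrightarrow\alpha(x,h\Box_1a)\longrightarrow\alpha(x,0)=x.
$$
It is natural in $\alpha$ because $\cM_k(3)$ is a poset. Define $\kappa_{\alpha_0}$ by restricting $\kappa_\alpha$ along $\alpha_0<\alpha$. The elements above $\alpha_0$ form a poset with classifying space $S^{k-2}$, which is connected. So this does not depend on $\alpha$.

We obtain a natural transformation from $\alpha\mapsto h\Box_1\alpha(x,a)$ to a constant functor. Since $B\cA$ is grouplike, translation by $h$ is a homotopy equivalence, and the first claim follows. Thus the Browder bracket $H_0\otimes H_0\to H_{k-1}$ of $B\cA$ vanishes. In $\Omega^k(S^k\vee S^k)$ the bracket of the two generators is nonzero \cite{Cohen}.
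\end{proof}

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Proof of Lemma \ref{chordal}}

By \ref{haken}(2) no two first curves cross in $\widehat F$. If $\Delta\ne\emptyset$ the graph is therefore complete. The same holds if $\Theta$ has at most two points. So let $\widehat F$ be a sphere with at least three punctures, and let $H$ be its universal cover. We shrink the attached disc to a point $\infty$ and fix a lift of it in $H$. The idea of describing curves in $\widehat F\setminus\{\infty\}$ by a dual tree is taken from \cite{KLS}.

First curves belonging to the same node enclose the same points and do not cross in $\widehat F$, so they are isotopic there. Hence there are disjoint punctured discs $U_1,\ldots,U_p\subset\widehat F$, one for each node that occurs, such that the disc of each first curve $\gamma$ is carried to the corresponding $U_i$ by an ambient isotopy $\phi_t$ of $\widehat F$. The path $\phi_t(\infty)$ lifts to $H$ and ends in a component $\Omega(\gamma)$ of the preimage of $\widehat F\setminus U_i$.

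This component does not depend on $\phi$. For two choices differ by a homeomorphism which preserves $U_i$ and whose lift to $H$ commutes with all deck transformations. Distinct lifts of $\partial U_i$ have distinct stabilizers. So each lift is preserved, and with it each component.

We claim that $\gamma$ and $\gamma'$ do not cross in $F$ if and only if $\Omega(\gamma)\cap\Omega(\gamma')\ne\emptyset$. If they do not cross, one isotopy serves for both, and the lifted path ends in the intersection. Conversely, let $z$ be in the intersection, and let $\phi$ and $\phi'$ carry the two discs to $U_i$ and $U_j$. Following them by isotopies supported outside $U_i$, respectively $U_j$, we make both lifted paths end at $z$. Then $\phi_1^{-1}\phi_1'$ fixes $\infty$, and it is isotopic to the identity by an isotopy moving $\infty$ along a null-homotopic loop. By the Birman exact sequence \cite[Section 4.2]{FM} it is isotopic to the identity relative to $\infty$. It carries $\gamma'$ to $\phi_1^{-1}(\partial U_j)$, which is equal to or disjoint from $\gamma=\phi_1^{-1}(\partial U_i)$. This proves the claim.

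The lifts of the curves $\partial U_i$ cut $H$ into regions, which are the vertices of a tree. The regions in $\Omega(\gamma)$ form a subtree. So our graph is an intersection graph of subtrees of a tree, and such graphs are chordal \cite{Gav}.\hfill$\Box$

\section{Proof of Lemma \ref{strict}}

Let $q:\cC^{\cl}\to\Cl(\cC)$ be the canonical closed functor. Consider the formulas freely built from the generating objects of $\cC$ by an associative unital product and a binary operation $[-,-]$. Interpret them in the ordinary category $\cC^{\cl}$, and take as morphisms between formulas the morphisms between their interpretations. By Mac Lane's coherence theorem this gives an object $\cC'$ of $\Cat^{\Br}_{\cl}$ which is equivalent to $\cC^{\cl}$ and receives a strict functor from $\cC$. This functor extends to $p:\Cl(\cC)\to\cC'\simeq\cC^{\cl}$. By the universal property of $\cC^{\cl}$ we have $pq\cong\id$.

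Let $\cJ$ be the category of pairs $(a,\theta)$ with $a\in\Cl(\cC)$ and $\theta:qp(a)\cong a$, whose morphisms are those of $\Cl(\cC)$ commuting with the $\theta$. Since $qp$ is closed, $\theta$ and $\theta'$ induce such isomorphisms for $a\otimes a'$ and $[a,a']$. This makes the projection $\cJ\to\Cl(\cC)$ a morphism of $\Cat^{\Br}_{\cl}$. On $\cC$ we have a monoidal isomorphism from $qp$ to the identity, i.e.\ a strict lift $\cC\to\cJ$. It extends to a section $\Cl(\cC)\to\cJ$, which is a natural isomorphism $qp\cong\id$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AHS} T. Altenkirch, M. Hofmann, T. Streicher, Categorical reconstruction of a reduction free normalization proof, in: Category Theory and Computer Science, Lecture Notes in Comput. Sci. 953, Springer, 1995.
\bibitem{Ar} K. Arakawa, Monoidal relative categories model monoidal $\infty$-categories, arXiv:2504.20606.
\bibitem{ACP} K. Arakawa, V. Carmona, F. Pratali, Relative operads model $\infty$-operads, arXiv:2512.16374.
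\bibitem{AF} D. Ayala, J. Francis, Fibrations of $\infty$-categories, High. Struct. 4 (2020).
\bibitem{BFSV} C. Balteanu, Z. Fiedorowicz, R. Schw\"anzl, R.M. Vogt, Iterated monoidal categories, Adv. Math. 176 (2003).
\bibitem{BH} T. Brendle, A. Hatcher, Configuration spaces of rings and wickets, Comment. Math. Helv. 88 (2013).
\bibitem{Cho} S. Cho, Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{CHH} H. Chu, R. Haugseng, G. Heuts, Two models for the homotopy theory of $\infty$-operads, J. Topol. 11 (2018).
\bibitem{Cohen} F.R. Cohen, The homology of $\cC_{n+1}$-spaces, $n\ge0$, in: The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{DV} A. Delpeuch, J. Vicary, The word problem for braided monoidal categories is unknot-hard, arXiv:2105.04237.
\bibitem{Dirac} G.A. Dirac, On rigid circuit graphs, Abh. Math. Sem. Univ. Hamburg 25 (1961).
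\bibitem{FN} E. Fadell, L. Neuwirth, Configuration spaces, Math. Scand. 10 (1962).
\bibitem{FM} B. Farb, D. Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.
\bibitem{Fied} Z. Fiedorowicz, The symmetric bar construction, preprint.
\bibitem{FSV} Z. Fiedorowicz, M. Stelzer, R.M. Vogt, Homotopy colimits of algebras over $\Cat$-operads and iterated loop spaces, Adv. Math. 248 (2013), arXiv:1109.0265.
\bibitem{FSV2} Z. Fiedorowicz, M. Stelzer, R.M. Vogt, Rectification of weak product algebras over an operad in $\Cat$ and $\Top$ and applications, Algebr. Geom. Topol. 16 (2016), arXiv:1311.2817.
\bibitem{Fiore} M. Fiore, Semantic analysis of normalisation by evaluation for typed lambda calculus, Proceedings of PPDP 2002.
\bibitem{FS} M. Fiore, P. Saville, Coherence and normalisation-by-evaluation for bicategorical cartesian closed structure, Proceedings of LICS 2020.
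\bibitem{Gav} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, J. Combin. Theory Ser. B 16 (1974).
\bibitem{Gra} A. Gramain, Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973).
\bibitem{Has} M. Hasegawa, A braided lambda calculus, arXiv:2112.14965.
\bibitem{HS} S. Hensel, J. Schultens, Strong Haken via sphere complexes, arXiv:2102.09831.
\bibitem{JS} A. Joyal, R. Street, The geometry of tensor calculus I, Adv. Math. 88 (1991).
\bibitem{KM} G.M. Kelly, S. Mac Lane, Coherence in closed categories, J. Pure Appl. Algebra 1 (1971).
\bibitem{KLS} A. Kent, C.J. Leininger, S. Schleimer, Trees and mapping class groups, J. Reine Angew. Math. 637 (2009).
\bibitem{HTT} J. Lurie, Higher Topos Theory, Princeton University Press, 2009.
\bibitem{HA} J. Lurie, Higher Algebra, version of September 2017.
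\bibitem{May} J.P. May, The Geometry of Iterated Loop Spaces, Lecture Notes in Math. 271, Springer, 1972.
\bibitem{McC} D. McCullough, Virtually geometrically finite mapping class groups of 3-manifolds, J. Differential Geom. 33 (1991).
\bibitem{Pra} F. Pratali, The root functor, arXiv:2505.14288.
\bibitem{Q} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, Adv. Math. 28 (1978).
\bibitem{Rezk} C. Rezk, A model for the homotopy theory of homotopy theory, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{Sch} M. Scharlemann, A strong Haken's theorem, arXiv:2003.08523.
\bibitem{Thom} R.W. Thomason, Symmetric monoidal categories model all connective spectra, Theory Appl. Categ. 1 (1995).
\bibitem{Ue} T. Uemura, Normalization and coherence for $\infty$-type theories, arXiv:2212.11764.
\end{thebibliography}

\end{document}
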